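\documentclass[11pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\RB}{\mathcal{RB}}
\renewcommand{\aa}{{A^\times}}
\newcommand{\tors}{{\rm Tor}_1^{\z}}
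\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Lan}{\langle\!\langle}
\newcommand{\Ran}{\rangle\!\rangle}
\newcommand{\se}{\subseteq}
\newcommand{\arr}{\rightarrow}
\newcommand{\larr}{\longrightarrow}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{A refined Bloch-Wigner exact sequence in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a local domain whose residue field has more than $9$ elements and is not $\F_{27}$. We show that the kernel of
$H_3(\SL_2(A),\z)\arr\RB(A)$ is the direct sum of $\tors(\mu(A),\mu(A))^\sim$ and a group $\DD(A)$ with explicit generators.
The group $\DD(A)$ vanishes in characteristic $2$, but it is infinite for every infinite finitely generated field of any other
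characteristic. We compute it for several families of fields. This answers a question of Coronado and Hutchinson in the negative.
We also show that $H_3(\SL_2(F),\z)_{F^\times}\arr K_3^\ind(F)$ need not be injective, which answers a question of Suslin.
\end{abstract}
\maketitle

\section*{Introduction}

For an infinite field $F$, the Bloch-Wigner theorem \cite{DS}, in the form proved by Suslin \cite{Su91}, is the exact sequence
\[
0 \arr \tors(\mu(F),\mu(F))^\sim \arr K_3^\ind(F) \arr \BB(F) \arr 0,
\]
where $\BB(F)$ is the Bloch group. To study $H_3(\SL_2(F),\z)$ in the same way, Hutchinson introduced the refined Bloch group
$\RB(F)$ and a natural surjection $\rho:H_3(\SL_2(F),\z)\arr\RB(F)$. He proved that the kernel of $\rho$ contains
$\tors(\mu(F),\mu(F))$, with quotient killed by $4$ \cite{H13} (see \cite{H17} for local domains). Coronado and Hutchinson
\cite{CH} asked whether every local ring $A$ has an exact sequence
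\begin{equation}\label{CH}\tag{$\ast$}
0 \arr \tors(\mu(A),\mu(A))^\sim \arr H_3(\SL_2(A),\z) \overset{\rho}{\larr} \RB(A) \arr 0.
\end{equation}

Mirzaii and Torres P\'erez proved this for local domains of characteristic $2$ whose residue field has more than $64$ elements
\cite{MT1}. When $-1$ is a square, they later showed that $\ker(\rho)$ is the image of the third homology of the monomial
subgroup \cite{MT2}. They obtained an analogue of (\ref{CH}) for $\PSL_2$ when $-1$ is a square or there are at most four square
classes \cite{MT3}. Torres P\'erez \cite{TP} studies further rings in which $-1$ is not a square.

Here we remove the hypothesis on the characteristic, with no assumption on $-1$ or on the square classes. For every local domain
$A$ whose residue field has more than $9$ elements and is not $\F_{27}$, we obtain an exact sequence
\[
0 \arr \tors(\mu(A),\mu(A))^\sim\oplus\DD(A) \arr H_3(\SL_2(A),\z) \overset{\rho}{\larr} \RB(A) \arr 0
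\]
(Theorem \ref{main} and Corollary \ref{local}). We call $\DD(A)$ the \emph{defect} of $A$. It is generated by the products of the
central element $-1$ with $H_2(\SL_2(A),\z)$ and by classes carried by one flat $3$-manifold. We prove the following about it.
\begin{itemize}
\item[(a)] In characteristic $2$ the defect is zero. So (\ref{CH}) is exact as soon as the residue field has more than $8$
elements, and the number $8$ cannot be lowered (Corollary \ref{local}, Remark \ref{sharp}).
\item[(b)] For an infinite finitely generated field, (\ref{CH}) is exact if and only if the characteristic is $2$. In any other
characteristic the defect is infinite (Corollary \ref{fg}).
\item[(c)] The defect of a non-archimedean local field of odd residue characteristic is $\z/2$ (Corollary \ref{small}). This
disagrees with \cite[Theorem 8.7]{TP}, so we give a separate short check in Remark \ref{check}.
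\item[(d)] If $F$ is an infinite field of characteristic $\neq2$ containing $\sqrt{-1}$, then $\DD(F)$ is a quotient of
$I^2(F)/I^4(F)$, where $I(F)$ is the fundamental ideal of the Witt ring. It is isomorphic to $I^2(F)$ if such an $F$ is a global
function field, a number field with one dyadic prime, $\F_q(s,t)$ or $\C(s,t)$ (Theorem \ref{witt}).
\end{itemize}
We do not find all the relations in $\DD(F)$ for a general field. For instance, we show that $\DD(\q)$ is infinite but do not compute it.

The defect also settles an older problem. Suslin asked whether
\[
\alpha_F:H_3(\SL_2(F),\z)_{F^\times}\arr K_3^\ind(F)
\]
is an isomorphism for every infinite field \cite[Question 4.4]{Sah}. This map is surjective \cite{HT} and its kernel is
$2$-primary \cite{M08}. We prove that the kernel is infinite for $\q(t)$, for $\C(s,t)$ and for $\F_p(s,t)$ with $p$ odd
(Theorem \ref{suslin}).

As in the papers above, we start from the complex of unimodular vectors. The main new point is to follow multiplication by the
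central element $-1$ through the connecting homomorphisms of this complex and of the tree of a valuation. A cobordism takes the
place of the long calculations with the bar resolution in \cite{MT1}.

\medskip
{\bf Notations.} Rings are commutative and nonzero. We write $H_n(G)$ for $H_n(G,\z)$, and $\mu(A)$, $\mu_{2^\infty}(A)$,
$\mu_2(A)$ for the torsion, the $2$-primary torsion and the $2$-torsion of $\aa$. For a domain $A$, the group
$\tors(\mu(A),\mu(A))^\sim$ is the nonsplit extension of $\z/2$ by $\tors(\mu(A),\mu(A))$ if $\mu_{2^\infty}(A)$ is finite and
nontrivial, and is $\tors(\mu(A),\mu(A))$ otherwise. It is always locally cyclic.

Let $\RR_A=\z[\aa/(\aa)^2]$, with augmentation ideal $\II_A$. The square class of $a$ is $\lan a\ran$, and
$\Lan a\Ran=\lan a\ran-1$. The class $\lan a\ran$ acts on the homology of $\SL_2(A)$ through conjugation by any matrix of
determinant $a$. When the ring is understood, we put
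\[
G=\SL_2(A),\qquad \overline G=G/\{\pm1\},\qquad D(a)=\diag(a,a^{-1}),\qquad w=\mat{0}{1}{-1}{0}.
\]
The diagonal, upper unitriangular and upper triangular subgroups of $G$ are $T$, $N$ and $B$. We identify $T$ with $\aa$ through $D$.

\section{The refined Bloch group}

Let $X_n$ be the free abelian group on the $(n+1)$-tuples of lines in $A^2$ spanned by unimodular vectors, any two of which form a
basis. With the usual differentials $\partial_n$, this gives an augmented complex $X_\bullet\arr\z$ of $\GL_2(A)$-modules on
which scalar matrices act trivially. Let $Z_0=\ker(X_0\arr\z)$ and $Z_n=\ker(\partial_n)$ for $n\geq1$. We denote by
${\boldsymbol\infty}$, ${\bf 0}$ and ${\bf a}$ the lines spanned by $e_1$, $e_2$ and $e_1+ae_2$.

\begin{prp}[Hutchinson]\label{acyclic}
For a local ring with residue field $k$, the complex $X_\bullet\arr\z$ is exact in dimension $<|k|$.
\end{prp}
\begin{proof}
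This is \cite[Lemma 3.21]{H17}.
\end{proof}

Suppose that $X_\bullet\arr\z$ is exact in dimension $<2$. The group $G$ is transitive on the generators of $X_0$ and of $X_1$.
The stabilizers of $({\boldsymbol\infty})$ and $({\boldsymbol\infty},{\bf0})$ are $B$ and $T$, and every generator of $X_2$ has
stabilizer $\mu_2(A)$. Shapiro's lemma therefore gives exact sequences
\begin{gather}
H_n(B)\larr H_n(G)\overset{\delta_0}{\larr}H_{n-1}(G,Z_0)\overset{\iota}{\larr}H_{n-1}(B)\larr H_{n-1}(G),\label{s0}\\
H_n(T)\overset{\pi}{\larr}H_n(G,Z_0)\overset{\delta_1}{\larr}H_{n-1}(G,Z_1)\larr H_{n-1}(T),\label{s1}\\
H_1(G,X_2)\larr H_1(G,Z_1)\overset{\delta_2}{\larr}H_0(G,Z_2).\label{s2}
\end{gather}
We have $\partial_1({\boldsymbol\infty},{\bf0})=(w-1)({\boldsymbol\infty})$, and $w$ inverts $T$. Hence $\iota\pi(a)=a^{-2}$ for $a\in H_1(T)$.

Following \cite{CH}, put $\RP(A)=H_0(G,Z_2)$. The \emph{refined Bloch group} $\RB(A)$ is the image of the $\RR_A$-linear map
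\[
\rho=\delta_2\delta_1\delta_0:H_3(G)\arr\RP(A).
\]
For the local domains of Corollary \ref{local} this is the group that Hutchinson defined by generators and relations
\cite{H13}, \cite{H17}, \cite{CH}. In that description $\RP(A)$ is generated by symbols $[a]$ subject to the refined five term
relation, and $\RB(A)$ is the common kernel of $[a]\mapsto\Lan a\Ran\Lan1-a\Ran\in\RR_A$ and
$[a]\mapsto a\otimes(1-a)\in(\aa\otimes\aa)/\lan x\otimes y+y\otimes x\ran$. We will not need this presentation.

The modules $X_n$ are $\overline G$-modules, so $\rho$ factors through a map $\bar\rho:H_3(\overline G)\arr\RP(A)$. By the
analogue of (\ref{s0}), $\bar\rho$ kills the homology of any subgroup of $\overline G$ that fixes a generator of $X_0$.

\begin{prp}\label{closed}
Let $\Omega$ be an algebraically closed field. For every subgroup $\mu'$ of $\mu(\Omega)$, the map
$\tors(\mu',\mu')\simeq H_3(\mu')\arr H_3(\SL_2(\Omega))$ induced by $D$ is injective. The group
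$H_2(\SL_2(\Omega))\simeq K_2(\Omega)$ is divisible.
\end{prp}
\begin{proof}
The first claim is part of the classical Bloch-Wigner theorem; see \cite{DS}, \cite[Theorem 4.3]{H13}. For the second see \cite{Su87}.
\end{proof}

\section{The homology of the Borel subgroup}

For an abelian group $C$ we have $H_2(C)=\bigwedge^2C$, and there is a natural exact sequence
\begin{equation}\label{H3}
\textstyle 0\arr\bigwedge^3C\arr H_3(C)\arr\tors(C,C)^{\Sigma_2}\arr0,
\end{equation}
where $\Sigma_2$ acts, up to sign, by exchanging the two arguments \cite[Lemma 5.5]{Su91}.

The next result extends the case $n\leq3$ of \cite[Proposition 3.19]{H17} to residue fields with $16$, $32$ or $64$ elements.
The method is that of \cite{NS} and \cite{H17}.

\begin{prp}\label{borel}
Let $A$ be a local ring whose residue field $k$ has more than $9$ elements and is not $\F_{27}$. Then $H_n(T)\arr H_n(B)$ is an
isomorphism for $n\leq3$.
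\end{prp}
\begin{proof}
A unit $a$ acts on $N\simeq A$ as multiplication by $a^2$. By (\ref{H3}) and the spectral sequence of $B=N\rtimes T$, it is enough
to show that $H_\ast(T,M)=0$ for $M=\bigwedge_\z^jA$, $1\leq j\leq3$, and for $M=\tors(A,A)^{\Sigma_2}$. In the last case put $j=2$.

Each such $M$ is a module over the ring $S=(A^{\otimes j})^{\Sigma_j}$. For $\tors(A,A)^{\Sigma_2}$ this follows from
functoriality in both arguments. For $\bigwedge^jA$ it holds because the kernel of $A^{\otimes j}\arr\bigwedge^jA$ is the sum of
the fixed subgroups of the transpositions, as one checks on finitely generated abelian groups. The unit $a$ acts on $M$ as
$\varphi(a)=a^2\otimes\cdots\otimes a^2\in S$. Since $T$ is abelian, the $S$-module $H_\ast(T,M)$ is killed by all
$\varphi(a)-1$. So it suffices to show that these elements generate the unit ideal of $S$.

Suppose that they do not. As $A^{\otimes j}$ is integral over $S$, there are a field $L$ and ring homomorphisms
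$f_1,\dots,f_j:A\arr L$ such that $P(x)=\prod_if_i(x)^2$ equals $1$ on $\aa$. Call $u_1,\dots,u_m\in A$ admissible if all the
sums $u_J=\sum_{i\in J}u_i$, $J\neq\emptyset$, are units. Admissible sequences of every length exist if $k$ is infinite. If
$|k|=p^d$, we get one of length $(p-1)d$ by lifting an $\F_p$-basis of $k$ and repeating each element $p-1$ times. If $P$ is a
product of fewer than $m$ additive maps, an admissible sequence of length $m$ gives the contradiction
\[
0=\sum_{J\se\{1,\dots,m\}}(-1)^{|J|}P(u_J)=\sum_{J\neq\emptyset}(-1)^{|J|}=-1.
\]
Now $P$ is a product of at most $6$ additive maps. So $k$ is finite and $(p-1)d\leq6$, which leaves $|k|=16,32,64$. Then $A$ is a
$\z_{(2)}$-algebra, and $P(3)=1$ forces $L$ to have characteristic $2$. Hence the maps $f_i^2$ are additive, and $P$ is a product
of at most $3$ additive maps. Since $d\geq4$, we reach the same contradiction.
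\end{proof}

\section{The defect}

In this section $A$ is any ring. Let $H$ be a subgroup of $G$ containing $-1$, and let $M$ be an $H$-module on which $-1$ acts
trivially. The cross product with the generator of $H_1(\z/2)$, followed by the homomorphism $\z/2\times H\arr H$,
$(n,h)\mapsto(-1)^nh$, defines
\[
\theta:H_n(H,M)\arr H_{n+1}(H,M).
\]
This operation is natural in $(H,M)$ and satisfies $2\theta=0$. A cross product commutes with connecting homomorphisms up to sign,
so \emph{$\theta$ commutes with connecting homomorphisms}. In particular it commutes with all the maps in (\ref{s0})--(\ref{s2}).
On $\bigwedge^nT$ it is $x\mapsto(-1)\wedge x$. Put
\[
\Theta(A)=\theta(H_2(G))\se H_3(G).
\]
This is an $\RR_A$-submodule. It maps to zero in $H_3(\overline G)$, because $\z/2\times G\arr\overline G$ factors through the
projection to $G$.

Next let $\Lambda=\z^2$ with basis $\alpha,\beta$, and let $\Pi=\Lambda\rtimes\lan\omega\ran$, where $\omega$ has infinite order
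and acts by $-1$. This is the fundamental group of the mapping torus $W$ of $-1$ on $\R^2/\z^2$, which is a closed, orientable,
aspherical $3$-manifold. For $a,b\in\aa$, let $m(a,b)\in H_3(G)$ be the image of $[W]\in H_3(\Pi)$ under
\[
\Pi\arr G,\qquad\alpha\mapsto D(a),\quad\beta\mapsto D(b),\quad\omega\mapsto w.
\]

\begin{dfn}
The \emph{defect} $\DD(A)$ is the $\RR_A$-submodule of $H_3(\SL_2(A))$ generated by $\Theta(A)$ and the classes $m(a,b)$, $a,b\in\aa$.
\end{dfn}

The defect is functorial in $A$. We will repeatedly use the identity
\begin{equation}\label{conj}
\diag(c,1)\,w\,\diag(c,1)^{-1}=D(c)w.
\end{equation}

\begin{lem}\label{rel}
For a suitable orientation of $W$, and all $a,b,c\in\aa$ and $n\geq1$,
\[
\Lan c\Ran m(a,b)=a\wedge b\wedge c,\qquad2m(a,b)=a\wedge b\wedge(-1),\qquad m(a^n,b)=n\,m(a,b)
\]
in $H_3(G)$. Consequently $4\DD(A)=0$, and the defect of an algebraically closed field is zero.
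\end{lem}
\begin{proof}
If a free group $E$ acts on $\Lambda$ through $\{\pm1\}$, then $H_3(\Lambda\rtimes E)\simeq H_1(E,H_2(\Lambda))=H_1(E)$, naturally
in $E$. For $g\in T\cup Tw$, map $\Lambda\rtimes\z$ to $G$ by $D(a)$, $D(b)$ and $g$, and let $m_g$ be the image of the generator
of $H_3(\Lambda\rtimes\z)$. Taking $E$ of rank two shows that $m_{gh}=m_g+m_h$. We have $m_w=m(a,b)$ and
$m_{D(c)}=a\wedge b\wedge c$, and (\ref{conj}) gives $m_{D(c)w}=\lan c\ran m(a,b)$. As $w^2=D(-1)$, the first two formulas follow.
The third holds because the endomorphism of $\Pi$ that sends $\alpha$ to $\alpha^n$ and fixes $\beta,\omega$ has degree $n$.

The second formula and $2\theta=0$ give $4\DD(A)=0$. Over an algebraically closed field every $a$ is a fourth power, so
$m(a,b)=0$, and $\Theta=0$ by Proposition \ref{closed}.
\end{proof}

\begin{lem}\label{wang}
If $X_\bullet\arr\z$ is exact in dimension $<2$, then $\delta_0(m(a,b))=\pm\pi(a\wedge b)$.
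\end{lem}
\begin{proof}
Consider the exact sequence $0\arr\z[\Pi/\Lambda]\overset{\omega-1}{\larr}\z[\Pi/\Lambda]\arr\z\arr0$. Its connecting map
$H_3(\Pi)\arr H_2(\Lambda)$ is an isomorphism. The sequence maps to $0\arr Z_0\arr X_0\arr\z\arr0$: send the trivial coset to
$({\boldsymbol\infty})$ in the middle and to $\partial_1({\boldsymbol\infty},{\bf0})$ on the left. The left hand map factors
through $X_1$, and the claim follows by naturality.
\end{proof}

Let $[\bar w]\in H_3(\overline G)$ be the image of the generator of $H_3(\z/2)$ under the map given by the involution
$\bar w\in\overline G$. The following lemma is a geometric counterpart of the cycles $\lambda(a,b)$ of \cite{MT1}.

\begin{lem}\label{cob}
The image of $m(a,b)$ in $H_3(\overline G)$ is $(1+\lan a\ran)(1+\lan b\ran)[\bar w]$.
\end{lem}
\begin{proof}
The map $\Pi\arr\overline G$ factors through $\overline\Pi=\Pi/\lan\omega^2\ran$. Let $U$ be the closed unit disc in $\R^2$. Let
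$\overline\Pi$ act on $\R^2\times U$, with $\Lambda$ translating the first factor and $\omega$ acting by $-1$ on both factors. This
action is proper and cocompact, and it preserves orientation. It is free outside $\frac12\z^2\times\{0\}$. That set consists of
four orbits, with stabilizers generated by $\omega$, $\alpha\omega$, $\beta\omega$ and $\alpha\beta\omega$.

Remove small open balls around these points and pass to the quotient. We obtain a compact oriented $4$-manifold with a map to the
classifying space of $\overline\Pi$. Its boundary consists of $(\R^2\times S^1)/\overline\Pi=W$ and four copies of
$\R{\rm P}^3$, one for each stabilizer. So the image of $[W]$ in $H_3(\overline\Pi)$ is the sum of the classes of the four
involutions. Now apply (\ref{conj}).
\end{proof}

\begin{cor}\label{char2}
If $2=0$ in $A$ and $H_3(T)\arr H_3(B)$ is an isomorphism, then $\DD(A)=0$.
\end{cor}
\begin{proof}
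Here $\theta=0$ and $G=\overline G$. The projection $B\arr T$ is an isomorphism on $H_3$, so $H_3(N)\arr H_3(B)$ is zero. In
$\SL_2(\F_2)$ the matrix $w$ is conjugate to $\mat1101$. Hence $[\bar w]=0$, and Lemma \ref{cob} gives $m(a,b)=0$.
\end{proof}

\section{The refined Bloch-Wigner exact sequence}

We consider rings $A$ with the following three properties:
\medskip
\par\ \ \ (1) some homomorphism from $A$ to an algebraically closed field $\Omega$ is injective on $\mu_2(A)$,
\par\ \ \ (2) $X_\bullet\arr\z$ is exact in dimension $<2$,
\par\ \ \ (3) $H_n(T)\arr H_n(B)$ is an isomorphism for $n\leq3$.
\medskip

Property (1) holds for domains, for local rings in which $2$ is a unit, and for rings with $\mu_2(A)=1$. It implies that
$\mu_2(A)=\{\pm1\}$ and that $\mu_{2^\infty}(A)$ embeds in $\Omega^\times$. By (3) we may identify $H_1(B)$ with $\aa$ and
$H_2(B)$ with $\bigwedge^2\aa$.

Suppose that $\mu_{2^\infty}(A)$ has finite order $2^r>1$. Together with $w$ it generates a subgroup $Q\se G$ of order $2^{r+1}$,
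which is cyclic for $r=1$ and generalized quaternion otherwise. This group acts freely on $S^3$, and $H_3(Q)$ is cyclic of order
$2^{r+1}$, generated by $[S^3/Q]$. Twice this class is the image of a generator of $H_3(\mu_{2^\infty}(A))$. Let
$\gamma\in H_3(G)$ be the image of $[S^3/Q]$. If $\mu_{2^\infty}(A)$ is trivial or infinite, put $\gamma=0$. Let
$\TT(A)\se H_3(G)$ be the subgroup generated by $\gamma$ and the image of $H_3(\mu(A))$.

\begin{thm}\label{main}
If $A$ satisfies {\rm(1)}, {\rm(2)} and {\rm(3)}, then the sequence
\[
\TT(A)\oplus\DD(A)\arr H_3(\SL_2(A),\z)\overset{\rho}{\larr}\RB(A)\arr0
\]
is exact. If in addition $A$ is a domain, it becomes an exact sequence of abelian groups
\[
0\arr\tors(\mu(A),\mu(A))^\sim\oplus\DD(A)\arr H_3(\SL_2(A),\z)\overset{\rho}{\larr}\RB(A)\arr0.
\]
\end{thm}
\begin{proof}
Consider the submodules $\KK_0=\ker(\delta_0)\se\KK_1=\ker(\delta_1\delta_0)\se\KK=\ker(\rho)$ of $H_3(G)$.

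\emph{Step 1: the group $\KK_1$.} By (\ref{s0}) and (3), $\KK_0$ is the image of $H_3(T)$. Since
$\tors(\aa,\aa)=\tors(\mu(A),\mu(A))$, the sequence (\ref{H3}) shows that $\KK_0$ is generated by the images of $\bigwedge^3\aa$
and $H_3(\mu(A))$. The first of these lies in $\DD(A)$ by Lemma \ref{rel}. By (\ref{s1}) and Lemma \ref{wang}, $\KK_1$ is
generated by $\KK_0$ and the classes $m(a,b)$. Moreover $\Theta(A)\se\KK$, because $\rho$ factors through $H_3(\overline G)$. Thus
\[
\KK':=\KK_1+\Theta(A)=\DD(A)+\text{image of }H_3(\mu(A))
\]
is a subgroup of $\KK$.

\emph{Step 2: a surjection onto $\KK/\KK'$.} Let
\[
V=\{y\in H_1(G,Z_0):(-1)\wedge\iota(y)=0\}.
\]
For $y\in V$ we have $\iota\theta(y)=0$. So $\theta(y)=\delta_0(\xi)$ for some $\xi\in H_3(G)$, unique modulo $\KK_0$. The class
$\delta_1(y)\in H_0(G,Z_1)$ lifts to $H_0(G,X_2)$, hence $\delta_1\delta_0(\xi)=\theta\delta_1(y)$ lifts to $H_1(G,X_2)$.
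Therefore $\xi\in\KK$, and $y\mapsto\xi$ defines a homomorphism
\[
\Phi:V\arr\KK/\KK'.
\]

We claim that $\Phi$ is onto. Let $\xi\in\KK$. The generators of $X_2$ have stabilizer $\{\pm1\}$, so
$H_1(G,X_2)=\theta H_0(G,X_2)$. By (\ref{s2}), $\delta_1\delta_0(\xi)=\theta(u)$ for some $u\in H_0(G,Z_1)$. Let $n$ be the image
of $u$ in $H_0(T)=\z$. The image of $\theta(u)$ in $H_1(T)$ is $(-1)^n$, and it is trivial by (\ref{s1}). So either $n$ is even or
$\theta=0$. The class $u_1$ of $\partial_2({\boldsymbol\infty},{\bf0},{\bf1})$ has image $1$ in $H_0(T)$. Replacing $u$ by
$u-nu_1$ does not change $\theta(u)$, so we may assume that $n=0$.

Then $u=\delta_1(y)$ for some $y\in H_1(G,Z_0)$, and $\delta_0(\xi)-\theta(y)$ lies in $\pi(H_2(T))$. By Lemma \ref{wang} we can
change $\xi$ by a combination of classes $m(a,b)$ so that $\delta_0(\xi)=\theta(y)$. Now $y\in V$, and $\Phi(y)$ is the class of $\xi$.

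\emph{Step 3: an upper bound for $\KK/\KK'$.} Suppose that $\iota(y)$ is a square, say $\iota(y)=a^{-2}=\iota\pi(a)$. By
(\ref{s0}), $y=\pi(a)+\delta_0(x)$ with $x\in H_2(G)$. Hence
\[
\theta(y)=\pi((-1)\wedge a)+\delta_0\theta(x)=\delta_0\big(\pm m(-1,a)+\theta(x)\big),
\]
and $\Phi(y)=0$. As $\iota(V)$ contains all squares, $\Phi$ induces a surjection
\begin{equation}\label{Phi}
\iota(V)/(\aa)^2\arr\KK/\KK'.
\end{equation}
If $-1=1$ in $A$, then $\theta=0$, so $\Phi=0$ and $\KK=\KK'$.

Let $-1\neq1$. Then $(-1)\wedge a=0$ implies $a\in\mu_{2^\infty}(A)(\aa)^2$ (compare \cite[Lemma 4.5]{MT2}). Indeed, the relation
already holds in a finitely generated subgroup $\z^s\times C\times C'$ of $\aa$, where $C$ is a cyclic $2$-group containing $-1$
and $C'$ has odd order. Its component in $C\otimes\z^s$ shows that the $\z^s$-component of $a$ is divisible by $2$. So the source
of (\ref{Phi}) has order at most $2$. It is trivial if $\mu_{2^\infty}(A)$ is infinite, since that group is then divisible.

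\emph{Step 4: the class $\gamma$.} Let $\mu_{2^\infty}(A)=\lan\zeta\ran$ have order $2^r>1$. We first show that $\gamma\in\KK$.
If $r=1$, this holds because the surjection $\z/4\arr\z/2$ is zero on $H_3$, so that $\gamma$ dies in $H_3(\overline G)$.

If $r\geq2$, then $\overline Q=Q/\{\pm1\}=C\rtimes\z/2$ is dihedral, with $C$ generated by $\overline{D(\zeta)}$. The group
$H_3(\overline Q)$ is generated by the images of $H_3(C)$ and of $H_3(\z\rtimes\z/2)=H_3(\z/2\ast\z/2)$. To see this, compare the
spectral sequences of the two split extensions, using that $H_2(C)=0$ and that $H_2(\z/2,\z)=\z/2$ maps onto $H_2(\z/2,C)=C/2$
for the action by inversion. So the image of $\gamma$ in $H_3(\overline G)$ is a combination of $[\bar w]$,
$\lan\zeta\ran[\bar w]$ and a class from $C$. The group $C$ fixes ${\boldsymbol\infty}$, and $w$ fixes the line spanned by
$e_1+ie_2$, where $i\in A$ satisfies $i^2=-1$. Hence $\bar\rho$ kills all these classes, and $\gamma\in\KK$.

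Next map to $H_3(\SL_2(\Omega))$. By Proposition \ref{closed} the image of $2\gamma$ has order $2^r$, so the image of $\gamma$ has
order $2^{r+1}$. By Lemma \ref{rel}, $\DD(A)$ maps to zero. So the image of $\KK'$ lies in $H_3(\mu')$, where $\mu'$ is the image
of $\mu(A)$ in $\Omega$. The $2$-primary part of $H_3(\mu')$ has order $2^r$, so $\gamma\notin\KK'$. Together with Step 3, this
gives $\KK=\KK'+\z\gamma=\TT(A)+\DD(A)$ in all cases.

\emph{Step 5: domains.} If $A$ is a domain, take $\Omega\supseteq A$. By Proposition \ref{closed} and Step 4, $\TT(A)$ is
isomorphic to $\tors(\mu(A),\mu(A))^\sim$ and embeds in $H_3(\SL_2(\Omega))$. Since $\DD(A)$ maps to zero there,
$\TT(A)\cap\DD(A)=0$.
\end{proof}

\begin{cor}\label{local}
Let $A$ be a local domain whose residue field has more than $9$ elements and is not $\F_{27}$. Then there is an exact sequence
\[
0\arr\tors(\mu(A),\mu(A))^\sim\oplus\DD(A)\arr H_3(\SL_2(A),\z)\arr\RB(A)\arr0.
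\]
An exact sequence {\rm(\ref{CH})} exists if and only if $\DD(A)=0$. This is the case when $A$ has characteristic $2$.
\end{cor}
\begin{proof}
Propositions \ref{acyclic} and \ref{borel} allow us to apply Theorem \ref{main} and Corollary \ref{char2}. If $\DD(A)\neq0$, the
characteristic is not $2$, so both summands of $\ker(\rho)$ contain an element of order $2$. Then $\ker(\rho)$ is not locally cyclic.
\end{proof}

\begin{rem}\label{sharp}
In characteristic $2$, the only residue fields excluded are $\F_2$, $\F_4$ and $\F_8$, and (\ref{CH}) fails for these three fields.
Indeed, for each of them $H_3(G)$ has even order \cite[\S3]{H13}. Its $2$-primary part comes from the Sylow subgroup $N\se B$, so it
lies in $\ker(\rho)$, whereas $\tors(\mu,\mu)$ has odd order.
\end{rem}

The proof of the theorem also gives the tool with which we will detect the defect.

\begin{cor}\label{key}
Let $A$ satisfy {\rm(1)}, {\rm(2)} and {\rm(3)}, with $-1\neq1$. If $y\in H_1(G,Z_0)$ and $\theta(y)=0$, then $\iota(y)\in(\aa)^2$.
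\end{cor}
\begin{proof}
We have $y\in V$ and $\Phi(y)=0$. By Steps 3 and 4, either the source of (\ref{Phi}) is trivial, or its source and target both have
order $2$. So (\ref{Phi}) is injective.
\end{proof}

\section{The residue maps}

From now on $F$ is an infinite field of characteristic $\neq2$ and $G=\SL_2(F)$. We recall the structure of $H_2(G)$.

\begin{prp}\label{H2}
{\rm(i)} There is an isomorphism of $\RR_F$-modules $H_2(G)\simeq K_2(F)\times_{I^2(F)/I^3(F)}I^2(F)$, where
$K_2(F)/2\simeq I^2(F)/I^3(F)$. The first projection is the stabilization map.
\par{\rm(ii)} For a local domain $R$ with infinite residue field and $a,b\in R^\times$, there are natural classes
$[a][b]\in H_2(\SL_2(R))$. Over $F$, the class $[a][b]$ corresponds to $(\{a,b\},\Lan a\Ran\Lan b\Ran)$.
\par{\rm(iii)} The image of $\delta_1\delta_0:H_2(G)\arr H_0(G,Z_1)$ is $\II_F^2u_1$, where $u_1$ is the class of
$\partial_2({\boldsymbol\infty},{\bf0},{\bf1})$.
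\end{prp}
\begin{proof}
See \cite{Mi70} for $K_2/2$, \cite{Su87} and \cite[\S5]{Sch} for (i) and (ii), and \cite{Maz} or \cite[\S4]{H13} for (iii).
\end{proof}

Let $v$ be a discrete valuation of $F$, with ring $\OO$, uniformizer $\varpi$ and residue field $k$. We call $v$ \emph{odd} if $k$
has characteristic $\neq2$. Let $\tau_v:H_2(G)\arr K_2(F)\arr k^\times$ be given by the tame symbol. Put
\[
\eta=\mat01\varpi0,\qquad G_0=\SL_2(\OO),\qquad G_1=\eta G_0\eta^{-1},\qquad\Gamma=G_0\cap G_1.
\]
Then $\Gamma$ is the inverse image of $B(k)$ in $G_0$, and $G=G_0\ast_\Gamma G_1$ \cite[II.1.4]{Se}. The Mayer-Vietoris sequence
of this amalgam was studied in degree $2$ in \cite{H16}, and in degree $3$ with $2$ inverted in \cite{HMM}.

For a subgroup $H$ of a group $E$, the homology of the pair is $H_n(E;H)=H_{n-1}(E,\ker(\z[E/H]\arr\z))$. Excision and reduction
modulo $\varpi$ give maps
\[
r_v:H_n(G)\arr H_n(G;G_1)\simeq H_n(G_0;\Gamma)\arr H_n(\SL_2(k);B(k))=H_{n-1}(\SL_2(k),Z_0).
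\]
They commute with $\theta$, by naturality. The map $r_v$ kills the image of $H_n(G_1)$, and on classes from $H_n(G_0)$ it is
reduction followed by $\delta_0$. The composite
\[
\Delta_v=\iota\circ r_v:H_n(G)\arr H_{n-1}(B(k))
\]
is the Mayer-Vietoris connecting map followed by the reduction $\Gamma\arr B(k)$. When $k$ is infinite and $n\leq3$, we identify
its target with $H_{n-1}(k^\times)$.

\begin{lem}\label{mv}
If $k$ is infinite, then $\Delta_v:H_2(G)\arr k^\times$ is onto, and $\tau_v=\psi\circ\Delta_v$ for some endomorphism $\psi$ of $k^\times$.
\end{lem}
\begin{proof}
The group $\Gamma$ is generated by $T(\OO)$ and the elementary matrices $E_{12}(b)$ and $E_{21}(c)$, with $b\in\OO$ and
$c\in\varpi\OO$. These elementary matrices are commutators in $\Gamma$, because $a^2-1$ is a unit for some unit $a$. For $u=1+c$ we have
\[
E_{12}(1)E_{21}(c)=E_{21}(c/u)D(u)E_{12}(1/u).
\]
Hence $H_1(\Gamma)=k^\times$. As $G_0$ and $G_1$ are perfect, we get an exact sequence
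\[
H_2(G_0)\oplus H_2(G_1)\arr H_2(G)\overset{\Delta_v}{\larr}k^\times\arr0.
\]
The tame symbol vanishes on $K_2(\OO)$, and conjugation by $\eta$ acts trivially on $K_2(F)$. So $\tau_v$ kills the kernel of $\Delta_v$.
\end{proof}

\begin{thm}\label{residue}
Let $v$ be an odd discrete valuation of $F$ with residue field $k$. Then $\theta(x)\mapsto\tau_v(x)$ is a well-defined surjection
$\Theta(F)\arr k^\times/(k^\times)^2$. In particular {\rm(\ref{CH})} fails for $F$ unless every element of $k$ is a square.
\end{thm}
\begin{proof}
Since $\tau_v$ is onto, we need only show that $\theta(x)=0$ implies that $\tau_v(x)$ is a square. We may assume that $k$ is
infinite. Indeed, we can pass to $F(X)$ with the Gauss valuation, and a nonsquare of $k$ remains a nonsquare in the new residue
field $k(X)$. Now $\theta(r_v(x))=r_v(\theta(x))=0$. By Corollary \ref{key} applied to $k$, the element $\Delta_v(x)$ is a square.
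By Lemma \ref{mv}, so is $\tau_v(x)$.
\end{proof}

\begin{cor}\label{fg}
An infinite finitely generated field has an exact sequence {\rm(\ref{CH})} if and only if its characteristic is $2$. In every other
characteristic its defect is infinite.
\end{cor}
\begin{proof}
Characteristic $2$ is covered by Corollary \ref{local}. Otherwise $F$ is finite over $\q$, or over $L(t)$ with $L$ finitely
generated. So it has infinitely many inequivalent odd discrete valuations $v_1,v_2,\dots$ with finitely generated residue fields
$k_1,k_2,\dots$. Each $k_i$ contains a nonsquare. By weak approximation, $K_2(F)\arr\bigoplus_{i\leq n}k_i^\times$ is onto for
every $n$. Theorem \ref{residue} then gives $|\Theta(F)|\geq2^n$.
\end{proof}

\section{The defect of a field}

We first give a condition under which $\Theta(F)$ is the whole defect. Sums of two squares play a similar role in \cite{TP}.

\begin{prp}\label{DT}
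Let $S$ be the subgroup of $F^\times$ generated by $-1$ and the nonzero sums of two squares. If $[F^\times:S]\leq2$, then
$\DD(F)=\Theta(F)$.
\end{prp}
\begin{proof}
The matrix $x+yw$ commutes with $w$ and has determinant $x^2+y^2$, and $\diag(-1,1)$ conjugates $w$ to $-w$. So $S$ fixes
$[\bar w]$. For any $a,b\in F^\times$, one of $a$, $b$ and $ab$ lies in $S$. Since $2[\bar w]=0$, Lemma \ref{cob} gives
\[
\Theta(F)\se\DD(F)\se\NN:=\ker\big(H_3(G)\arr H_3(\overline G)\big).
\]

Consider the spectral sequence $E^2_{p,q}=H_p(\overline G,H_q(\z/2))\Rightarrow H_{p+q}(G)$. Its row $q=2$ is zero and
$\overline G$ is perfect. So $\NN$ has a subgroup $E^\infty_{0,3}$ of order at most $2$, and the quotient $E^\infty_{2,1}$ is a
quotient of $E^2_{2,1}=H_2(\overline G)\otimes\z/2$. The multiplication $\z/2\times G\arr G$ is a map of central extensions over
$G\arr\overline G$. It shows that $\Theta(F)$ maps onto the image of $H_2(G)\otimes\z/2$ in $E^\infty_{2,1}$. This image has index
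at most $2$, by the exact sequence $H_2(G)\arr H_2(\overline G)\arr\z/2$. Hence $[\NN:\Theta(F)]\leq4$.

On the other hand, $H_3(\lan w\ran)\simeq\z/4$ maps into $\NN$. Over an algebraic closure $\Omega$ of $F$, the matrix $w$ is
conjugate to $D(\sqrt{-1})$. So this $\z/4$ embeds in $H_3(\SL_2(\Omega))$, where $\DD(F)$ vanishes. Thus $[\NN:\DD(F)]\geq4$, and
the claim follows.
\end{proof}

\begin{cor}\label{small}
{\rm(i)} If $K_2(F)/2=0$, then $\DD(F)=0$.
\par{\rm(ii)} Let $F$ be finitely generated over an algebraically closed field of characteristic $\neq2$. Then {\rm(\ref{CH})} is
exact if and only if the transcendence degree is at most $1$.
\par{\rm(iii)} If $F$ is a non-archimedean local field of odd residue characteristic, then $\DD(F)\simeq\z/2$.
\end{cor}
\begin{proof}
(i) All quaternion algebras over $F$ split. So every element is a sum of two squares and $I^2(F)=0$. Then $\DD(F)=\Theta(F)$ is a
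quotient of $H_2(G)/2=K_2(F)/2=0$.

(ii) In transcendence degree at most $1$, use (i) and Tsen's theorem. Otherwise $F$ has a discrete valuation whose residue field is
a function field of positive transcendence degree, and Theorem \ref{residue} applies.

(iii) The norms from $F(\sqrt{-1})$ have index at most $2$, so $\DD(F)=\Theta(F)$. Since $I^3(F)=0$, we have
$H_2(G)/2=K_2(F)/2\simeq\z/2$. Finally $\Theta(F)\neq0$ by Theorem \ref{residue}.
\end{proof}

\begin{rem}\label{check}
For the fields in (iii) in which $-1$ is not a square, \cite[Theorem 8.7]{TP} states an exact sequence in which $\ker(\rho)$ is
cyclic. The following argument for $\q_p$, $p\equiv3\pmod4$, shows independently of Theorem \ref{main} that this kernel is not cyclic.

Let $c\in H_3(G)$ be the image of a generator of $H_3(\lan w\ran)$, and let $c'$ be its conjugate by $\eta$. Both classes have
order $4$. Both die in $H_3(\overline G)$, so they lie in $\ker(\rho)$. The corresponding class in $H_3(\SL_2(\F_p))$ also has
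order $4$, by Proposition \ref{closed}. It cannot come from $B(\F_p)$, whose order is not divisible by $4$. Hence $r_v(c)\neq0$.
But $r_v(c')=0$, since $c'$ comes from $G_1$. So $\ker(\rho)$ has two different cyclic subgroups of order $4$.
\end{rem}

\begin{thm}\label{witt}
Let $F$ be an infinite field of characteristic $\neq2$ in which $-1$ is a square. Then $\theta$ induces a surjection of
$\RR_F$-modules $I^2(F)/I^4(F)\arr\DD(F)$. Suppose further that $F$ is
\par{\rm(i)} a global field with at most one place of residue characteristic $2$, or
\par{\rm(ii)} a field $k_0(s,t)$, where $k_0$ is finite or algebraically closed.\\
Then $\DD(F)\simeq I^2(F)$, and there is an exact sequence
\[
0\arr\tors(\mu(F),\mu(F))^\sim\oplus I^2(F)\arr H_3(\SL_2(F),\z)\arr\RB(F)\arr0.
\]
\end{thm}
\begin{proof}
Let $i^2=-1$. The Witt ring of $F$ is killed by $2$, so Proposition \ref{H2}(i) gives $H_2(G)/2\simeq I^2(F)$. Every element of
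$F$ is a sum of two squares. By Proposition \ref{DT} we get a surjection $\theta:I^2(F)\arr\DD(F)$. We keep the notation $\KK_0$,
$\KK_1$ from the proof of Theorem \ref{main}.

We first show that $\Theta(F)\se\KK_1$, by a calculation of the kind made in \cite{MT2} and \cite{TP}. Let
$z_a=\partial_2({\boldsymbol\infty},{\bf0},{\bf a})$, whose class in $H_0(G,Z_1)$ is $\lan a\ran u_1$. The cycle
$Y=({\boldsymbol\infty},{\bf0})+({\bf0},{\boldsymbol\infty})$ is fixed by all monomial matrices. The matrix
$g_a=\mat0{i/a}{ia}0\in G$ fixes ${\bf a}$ and exchanges ${\boldsymbol\infty}$ and ${\bf0}$. So $(1+g_a)z_a=Y$, and $g_a^2=-1$.
In bar notation this gives
\[
\theta(\lan a\ran u_1)=[g_a^2]\otimes z_a=[g_a]\otimes Y\quad\text{in }H_1(G,Z_1).
\]
As $g_a=D(a^{-1})g_1$, we obtain $\theta(\Lan a\Ran u_1)=[D(a^{-1})]\otimes Y$. This class is fixed by all diagonal matrices, so
$\theta(\II_F^2u_1)=0$. By Proposition \ref{H2}(iii), $\delta_1\delta_0$ kills $\Theta(F)$, as claimed.

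By Lemma \ref{rel} and Step 1 of Theorem \ref{main}, $\II_F\KK_1\se\KK_0$ and $\II_F\KK_0=0$. Hence
$\theta(I^4(F))=\II_F^2\Theta(F)=0$, which proves the first assertion. Also $\KK_0$ is the sum of the image of
$\bigwedge^3F^\times$, which lies in $\II_F\DD(F)$, and a subgroup of $\TT(F)$. Therefore
\begin{equation}\label{cap}
\DD(F)\cap\KK_0\se\II_F\DD(F)=\theta(I^3(F)).
\end{equation}

Say that a field $L$ has property (R) if the tame symbols at its odd discrete valuations, taken modulo squares, are jointly
injective on $K_2(L)/2$. If $L$ is infinite, has characteristic $\neq2$, contains $i$ and has (R), then Theorem \ref{residue} gives
\begin{equation}\label{R}
\ker\big(\theta:I^2(L)\arr\DD(L)\big)\se I^3(L).
\end{equation}

In case (i), $K_2(F)/2$ is the $2$-torsion of the Brauer group and $F$ has no real places. The Hasse principle and the reciprocity
law give (R). Since $I^3(F)=0$, the map $\theta$ is injective.

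In case (ii) put $L=k_0(s)$, so that $F=L(t)$. Every finite extension of $L$ has (R) and $I^3=0$, by case (i) or by Tsen's theorem.
We use Milnor's exact sequences for $K_2(L(t))/2$ and $I^n(L(t))$ \cite[\S2, \S5]{Mi70}. An element of $K_2(F)/2$ with trivial
residues comes from $K_2(L)/2$. The Gauss extensions of the valuations of $L$ show that it has trivial residues over $L$, so it is
zero. Thus $F$ has (R), and any $x\in I^2(F)$ with $\theta(x)=0$ lies in $I^3(F)$.

Let $v$ be the valuation of an irreducible polynomial $\varpi\in L[t]$, with residue field $k$. Since $\Lan\varpi\Ran^2=0$ in the
Witt ring, we can write
\[
x\equiv x'+\Lan\varpi\Ran y\pmod{I^4(F)},
\]
where $y$ is a sum of elements $\Lan b\Ran\Lan c\Ran$ and $x'$ is a sum of elements $\Lan a\Ran\Lan b\Ran\Lan c\Ran$, with
$a,b,c\in\OO^\times$. By Proposition \ref{H2}(ii), $x'$ and $y$ come from $H_2(G_0)$, with reductions $\bar x'\in I^3(k)$ and
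$\bar y\in I^2(k)$. As $\lan\varpi\ran=\lan\det\eta\ran$, the class $\lan\varpi\ran\theta(y)$ comes from $H_3(G_1)$. Therefore
\[
0=r_v\theta(x)=\delta_0\theta(\bar x'-\bar y).
\]
By (\ref{cap}) for the field $k$, we get $\theta(\bar y)\in\theta(I^3(k))=0$. By (\ref{R}) for $k$, we get $\bar y=0$. But
$\bar y$ is the second residue of $x$ at $v$, because $I^3(k)=0$. This holds for every $\varpi$, so $x$ comes from $I^3(L)=0$.

Thus $\theta$ is injective in both cases, and the exact sequence follows from Corollary \ref{local}.
\end{proof}

For $F=\F_q(s,t)$ with $q\equiv1\pmod4$ we have $I^3(F)\neq0$. So $I^4$ cannot be replaced by $I^3$ in the first assertion of the theorem.

\section{The question of Suslin}

\begin{thm}\label{suslin}
Let $F$ be a field with a discrete valuation $v$ whose residue field $k$ has an odd discrete valuation. Then
\[
\alpha_F:H_3(\SL_2(F),\z)_{F^\times}\arr K_3^\ind(F)
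\]
is not injective. If $k$ has infinitely many inequivalent odd discrete valuations, the kernel is infinite. This applies to $\q(t)$,
and to $k_0(s,t)$ for every field $k_0$ of characteristic $\neq2$.
\end{thm}
\begin{proof}
The fields $F$ and $k$ are infinite and of characteristic $\neq2$. Let $v'$ be an odd discrete valuation of $k$ with residue field
$\kappa$. Define
\[
\textstyle\sigma:\bigwedge^2k^\times\arr\kappa^\times,\qquad a\wedge b\mapsto\overline{a^{v'(b)}b^{-v'(a)}},
\]
and put $\phi_{v'}=\sigma\circ\Delta_v:H_3(G)\arr\kappa^\times$.

\emph{The map $\phi_{v'}$ takes values in $\{\pm1\}$.} Let $\xi\in H_3(G)$. By (\ref{s0}) for $k$, the element
$\Delta_v(\xi)=\iota r_v(\xi)$ maps to zero in $H_2(\SL_2(k))$, and hence in $K_2(k)$. Up to a global sign, the map
$\bigwedge^2k^\times\arr K_2(k)$ induced by $D$ sends $a\wedge b$ to $\{a,b\}+\{a^{-1},b^{-1}\}=2\{a,b\}$
\cite[Lemma 8.3]{Mi71}. The tame symbol of $2\{a,b\}$ at $v'$ is $\sigma(a\wedge b)^2$. Hence $\phi_{v'}(\xi)^2=1$.

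\emph{The map $\phi_{v'}$ is invariant under $F^\times$.} For $u\in\OO^\times$, conjugation by $\diag(u,1)$ preserves $G_0$, $G_1$
and $\Gamma$, and is trivial on the quotient $k^\times$ of $\Gamma$. So it does not change $\Delta_v$. Conjugation by $\eta$ is
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto\begin{pmatrix}d&c/\varpi\\\varpi b&a\end{pmatrix}.
\]
It exchanges $G_0$ and $G_1$, which changes the sign of the Mayer-Vietoris connecting map. It preserves $\Gamma$ and inverts the
quotient $k^\times$, so it acts trivially on $\bigwedge^2k^\times$. The determinants of these matrices generate $F^\times$. Thus
$\Delta_v(\lan a\ran\xi)=(-1)^{v(a)}\Delta_v(\xi)$ for all $a\in F^\times$, and
$\phi_{v'}(\lan a\ran\xi)=\phi_{v'}(\xi)^{\pm1}=\phi_{v'}(\xi)$.

\emph{The map $\phi_{v'}$ is nontrivial on $\Theta(F)$.} For $x\in H_2(G)$ we have
\[
\phi_{v'}(\theta(x))=\sigma\big((-1)\wedge\Delta_v(x)\big)=(-1)^{v'(\Delta_v(x))},
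\]
and $\Delta_v:H_2(G)\arr k^\times$ is onto by Lemma \ref{mv}. By weak approximation in $k$, any $n$ inequivalent odd valuations
$v'$ therefore give a surjection from the image of $\Theta(F)$ in $H_3(G)_{F^\times}$ onto $\{\pm1\}^n$.

It remains to see that $\alpha_F$ kills this image. Let $\Omega$ be an algebraic closure of $F$. By Lemma \ref{rel}, $\Theta(F)$
maps to zero in $H_3(\SL_2(\Omega))$. The map $K_3^\ind(F)\arr K_3^\ind(\Omega)$ is injective \cite{Le}, \cite{MS}, so $\Theta(F)$
maps to zero in $K_3^\ind(F)$.
\end{proof}

\end{document}
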